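\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{prop*}{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\G}{\mathscr G}
\newcommand{\B}{\mathscr B}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\vncross}{\mathbin{\bar\rtimes}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A root-counting approach to L\"uck's amenability conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
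\keywords{Amenability, dimension flatness, groupoid rings, strong rank condition}
\subjclass[2020]{43A07, 46L10, 16S34}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the theorem of Kyed and Petersen that amenability of a countable group is detected by dimension flatness of the rings attached to its measure preserving actions. The proof applies to each action separately, so it also covers L\"uck's original conjecture. Its main step replaces both the Gaboriau--Lyons theorem and Bartholdi's construction by an explicit integer matrix, which is shown to be injective by counting roots of polynomials modulo a prime.
\end{abstract}

\maketitle

\section{Introduction}

L\"uck's algebraic treatment of $L^2$-invariants \cite{Luck98,Luck02} assigns a dimension to every module over a finite von Neumann algebra $N$. An inclusion of rings $R\subseteq N$ is then called \emph{dimension flat} if induction from $R$ to $N$ preserves injectivity up to kernels of dimension zero. L\"uck showed that $\CC\Gamma\subseteq L\Gamma$ is dimension flat when the group $\Gamma$ is amenable \cite[Theorem 5.1]{Luck98}, and conjectured the converse \cite[Conjecture 6.48]{Luck02}. Kyed and Petersen \cite{KP} obtained a measured version of the conjecture, by combining the Gaboriau--Lyons theorem \cite{GL} with a theory of base change along inclusions of groupoids. Their main result reads as follows.

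\begin{thm*}[See Corollary \ref{cor:groupoid}]
A countable group $\Gamma$ is amenable if and only if $\CC\G\subseteq L\G$ is dimension flat whenever $\G$ is the groupoid of a free, ergodic, measure preserving action of $\Gamma$ on a non-atomic standard probability space.
\end{thm*}

They also proved a companion result for crossed products of algebras of step functions on Bernoulli shifts (see Corollary \ref{cor:bernoulli}). We give one direct proof of both results, in the following stronger form. The case of a one-point space is L\"uck's conjecture.

\begin{thm*}[See Theorems \ref{thm:amenable} \& \ref{thm:nonamenable}]
Fix any probability measure preserving action $\Gamma\curvearrowright(X,\mu)$. Let $R$ be the groupoid ring $\CC\G$, the ring $L^\infty(X)\rtimes\Gamma$, or the ring $\CC[\B]\rtimes\Gamma$ for an invariant Boolean algebra $\B$ of Borel sets. Then $R\subseteq L^\infty(X)\vncross\Gamma$ is dimension flat if and only if $\Gamma$ is amenable.
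\end{thm*}

The difficulty lies with non-amenable groups, and for these everything follows from one formula.

\begin{prop*}[See Proposition \ref{prop:matrix}]
Suppose that $S=\{s_1,\dots,s_k\}\subseteq\Gamma$ satisfies $|SF|\geq2|F|$ for all finite $F\subseteq\Gamma$. Put $d=k^2$ and let $p>k^3$ be a prime. Then the matrix
\[
A_{yi}=\sum_{j=1}^k p^{jy}\,\big((j-1)d+y\big)^i\,s_j\qquad(1\leq y\leq d,\ \ 0\leq i\leq d)
\]
defines an injective map $(\CC\Gamma)^{d+1}\to(\CC\Gamma)^d$.
\end{prop*}

The existence of an injection $(\CC\Gamma)^{n+1}\to(\CC\Gamma)^n$, for some $n$, is due to Bartholdi \cite{Bar}. Kropholler and Lorensen \cite[Corollary A]{KL} deduced L\"uck's conjecture from it, and we use their dimension count in Theorem \ref{thm:nonamenable}. These two papers provide the shortest earlier route to the theorems above that we know of, so what is new here is the matrix and the proof that it is injective.

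We keep Bartholdi's plan of isolating a single term in many of the equations $Af=0$ and then playing expansion against general position. He isolates a term by arranging for the others to be absent. This takes a system of subsets of a set with at least $|S|!$ elements, built from cycles of permutations, and it loses a factor $1+\log|S|$, which the expansion must be made to exceed. A generic choice of linear maps and a weighted averaging argument complete his proof. We isolate a term by making the others more divisible by $p$. The set system, the logarithmic estimate, the generic choice and the averaging then all disappear. In their place we use two facts: lines of different slopes meet at most once, and a non-zero polynomial of degree at most $d$ over a field has at most $d$ roots. The device of forcing a unique term of least valuation is familiar from Newton polygons and from the isolation method of \cite{MVV}. Unlike Bartholdi, we do not treat coefficient fields of positive characteristic, which play no role in dimension flatness.

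For amenable groups we run the boundary count of Cheeger--Gromov \cite{CG} and L\"uck \cite{Luck98} along each orbit. This handles all the rings at once, including $L^\infty(X)\rtimes\Gamma$, for which the result is due to Alekseev and Kyed \cite{AK}. No rank completions or base change formulas are needed. Beyond textbook material, the proof uses only F\o lner's criterion and the basic properties of the dimension function.

Sections \ref{sec:rings} and \ref{sec:dimension} fix the setting and recall how dimension flatness is tested on matrices. The two implications are proved, independently of each other, in Sections \ref{sec:amenable} and \ref{sec:nonamenable}.

\vspace{0.3cm}
\paragraph{\emph{Notation.}}
The group $\Gamma$ is countable and discrete, with neutral element $1$. We write $\rtimes$ for algebraic and $\vncross$ for von Neumann algebraic crossed products. Modules are right modules, and matrices act from the left on columns. Since all our rings have an involution, the corresponding statements for left modules are equivalent. If $A$ is an $m\times n$ matrix over a ring $R$, then $\ker_RA$ is its kernel in $R^n$.

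\section{Group actions and their rings}\label{sec:rings}

Let $\Gamma$ act on a standard probability space $(X,\mu)$, preserving $\mu$. The action need not be free or ergodic, and $\mu$ may have atoms. Put $N=L^\infty(X)\vncross\Gamma$. In the regular representation on $L^2(X;\ell^2\Gamma)$, an element $a\in N$ is a measurable field $(a^x)_{x\in X}$ of operators on $\ell^2\Gamma$, and sums, products and adjoints are computed pointwise almost everywhere. In terms of the Fourier expansion $a=\sum_s u_sa_s$, with $a_s\in L^\infty(X)$, the field and the trace are given by
\begin{equation}\label{eq:field}
a^x\delta_h=\sum_{s\in\Gamma}a_s(hx)\,\delta_{sh},
\qquad
\tau(a)=\int_X\langle a^x\delta_h,\delta_h\rangle\,d\mu(x)
\qquad\text{for every }h\in\Gamma.
\end{equation}

We use the same notation for matrices. An $m\times n$ matrix $A$ over $N$ thus has coefficients $A_s\colon X\to M_{m\times n}(\CC)$, and gives operators $A^x\colon\ell^2(\Gamma,\CC^n)\to\ell^2(\Gamma,\CC^m)$. A column $w\in N^n$ is determined by the vectors
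\[
\hat w(x):=w^x\delta_1=(w_s(x))_{s\in\Gamma}\in\ell^2(\Gamma,\CC^n),
\]
and therefore
\begin{equation}\label{eq:kernel}
Aw=0\quad\Longleftrightarrow\quad A^x\hat w(x)=0\ \text{ for almost every }x.
\end{equation}

Let $\G=\Gamma\times X$ be the groupoid of the action, in which $(s,x)$ is an arrow from $x$ to $sx$. For a free action this is the orbit equivalence relation. Viewing $a\in N$ as the function $(s,x)\mapsto a_s(x)$ identifies $N$ with the groupoid von Neumann algebra $L\G$. The \emph{groupoid ring} $\CC\G\subseteq N$ consists of the bounded measurable functions on $\G$ whose supports meet the source and target fibres in an essentially bounded number of points \cite{Sauer}.

\begin{defi}\label{def:rings}
A \emph{ring of the action} is any one of the following $*$-subalgebras of $N$:
\[
\CC[\B]\rtimes\Gamma,\qquad L^\infty(X)\rtimes\Gamma,\qquad\CC\G.
\]
Here $\B$ is an \emph{invariant Boolean algebra}, that is, a non-empty family of Borel sets closed under complements, finite intersections and translation by $\Gamma$. The algebra $\CC[\B]\subseteq L^\infty(X)$ is the span of the indicator functions of its members.
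\end{defi}

Every ring $R$ of the action lies between $\CC\Gamma$ and $\CC\G$. In particular, each matrix $A$ over $R$ satisfies
\begin{equation}\label{eq:finite}
\sum_{s\in\Gamma}\mu\{A_s\neq0\}=\int_X\#\{s\in\Gamma\mid A_s(x)\neq0\}\,d\mu(x)<\infty.
\end{equation}

\section{Dimension flatness in terms of matrices}\label{sec:dimension}

The material in this section is standard. L\"uck's dimension function $\dim_N$ is defined on all $N$-modules and has the following properties \cite[Section 6.1, in particular Theorem 6.7]{Luck02}:
\begin{itemize}
\item[(i)] for a projection $e\in M_n(N)$ one has $\dim_N eN^n=\tau_n(e):=\sum_i\tau(e_{ii})$;
\item[(ii)] it is additive on short exact sequences;
\item[(iii)] the dimension of a directed union of submodules is the supremum of their dimensions.
\end{itemize}
We call a module \emph{null} if it has dimension zero. For an $m\times n$ matrix $A$ over $N$, write $P_{\ker A}\in M_n(N)$ and $P_{\ran A}\in M_m(N)$ for its kernel and range projections. Since $\ker_NA=P_{\ker A}N^n$, properties (i) and (ii) and the polar decomposition give
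\begin{equation}\label{eq:ranknullity}
\dim_N\ker_NA=\tau_n(P_{\ker A}),\qquad
\dim_NAN^n=n-\tau_n(P_{\ker A})=\tau_m(P_{\ran A}).
\end{equation}

\begin{defi}\label{def:flat}
A unital inclusion $R\subseteq N$ is \emph{dimension flat} if, for every injection $K\to L$ of $R$-modules, the kernel of $K\otimes_RN\to L\otimes_RN$ is null.
\end{defi}

\begin{lem}\label{lem:criterion}
The following are equivalent.
\begin{itemize}
\item[(a)] The inclusion $R\subseteq N$ is dimension flat.
\item[(b)] The module $\Tor_i^R(Q,N)$ is null for every $R$-module $Q$ and every $i\geq1$.
\item[(c)] The module $H(A):=\ker_NA\,/\,(\ker_RA)N$ is null for every finite matrix $A$ over $R$.
\end{itemize}
\end{lem}

\begin{proof}
By dimension shifting, (b) is equivalent to its case $i=1$. The kernel in Definition \ref{def:flat} is a quotient of $\Tor_1^R(L/K,N)$, and is isomorphic to it when $L$ is free. Hence (a) and (b) are equivalent.

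Every module is a direct limit of finitely presented ones, $\Tor$ commutes with direct limits, and a direct limit of null modules is null by (ii) and (iii). So it suffices to test (b) on the modules $Q=R^m/AR^n$. Extending $A$ to a free resolution of $Q$ shows that $\Tor_1^R(Q,N)\cong H(A)$.
\end{proof}

\begin{rem}
When $R$ contains $M=L^\infty(X)$, a formally stronger condition also appears in \cite{KP}: short complexes of $R$-modules whose homology has $M$-dimension zero should induce complexes with null homology. This follows from Definition \ref{def:flat}. Indeed, a functor that is exact up to null modules commutes with homology up to null modules, so it suffices to see that $\dim_MK=0$ makes $K\otimes_RN$ null. By Sauer's criterion \cite[Theorem 2.4]{Sauer}, each $\xi\in K$ is annihilated by projections $q\in M$ of trace arbitrarily close to $1$. The module $(\xi\otimes1)N$ is a quotient of each $(1-q)N$, hence is null, and such modules generate $K\otimes_RN$.
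\end{rem}

\section{From F\o lner sets to dimension flatness}\label{sec:amenable}

In this section we bound the dimension of $H(A)$ by the relative size of the boundary of a finite set $F$. The point is that if a solution of $A^xv=0$ is orthogonal to all solutions supported in $F$, then its restriction to $F$ is determined by boundary data.

\begin{prop}\label{prop:estimate}
Let $R$ be a ring of the action, let $A$ be an $m\times n$ matrix over $R$, and let $F\subseteq\Gamma$ be finite and non-empty. Then
\[
\dim_NH(A)\leq n\sum_{s\in\Gamma}\mu\{A_s\neq0\}\,\frac{|sF\triangle F|}{|F|}.
\]
\end{prop}

\begin{proof}
Write $\chi$ for multiplication by the indicator function $1_F$, both on $\ell^2(\Gamma,\CC^n)$ and on $\ell^2(\Gamma,\CC^m)$. Let $P(x)$ be the orthogonal projection of $\ell^2(F,\CC^n)$ onto
\[
K_x=\{v\in\ell^2(F,\CC^n)\mid A^xv=0\}.
\]
This is the kernel projection of the finite matrix $\chi(A^*A)^x\chi$, whose entries are, by \eqref{eq:field}, translates of Fourier coefficients of entries of $A^*A$. Hence the entries of $P$ lie in $L^\infty(X)$. If $R=\CC[\B]\rtimes\Gamma$ they lie in $\CC[\B]$, because the finite matrix is then constant on each piece of a finite partition of $X$ by sets from $\B$. In every case, the $r=n|F|$ columns of $P(x)$ are therefore of the form $\hat w_1(x),\dots,\hat w_r(x)$ with $w_1,\dots,w_r\in R^n$.

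By \eqref{eq:kernel}, the matrix $W=(w_1,\dots,w_r)$ satisfies $AW=0$. Thus $e=P_{\ker A}-P_{\ran W}$ is a projection with $Ae=0$ and $eW=0$. As $WN^r\subseteq(\ker_RA)N$, we obtain from \eqref{eq:ranknullity} that
\[
\dim_NH(A)\leq\tau_n(e).
\]

For almost every $x$, the operator $e^x$ is a projection with $A^xe^x=0$ and $e^xK_x=0$. Fix such an $x$ and put $D_x=A^x\chi-\chi A^x$. Suppose that $v\in\ran e^x$ and $D_xv=0$. Then $A^x\chi v=\chi A^xv=0$, so $\chi v\in K_x$. Since $v\perp K_x$, it follows that $\|\chi v\|^2=\langle\chi v,v\rangle=0$. On $\ran e^x$, the kernel of $D_x$ is thus contained in that of $\chi$. As $\chi e^x\chi$ is a positive contraction, this gives
\[
\Tr(\chi e^x\chi)\leq\rank(\chi e^x)\leq\rank D_x.
\]
The $(sh,h)$-block of $D_x$ is $(1_F(h)-1_F(sh))A_s(hx)$, which has rank at most $n$. Hence
\[
\Tr(\chi e^x\chi)\leq n\cdot\#\{(s,h)\mid h\in F\triangle s^{-1}F,\ A_s(hx)\neq0\}.
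\]
Integrating over $X$, and using \eqref{eq:field} and the invariance of $\mu$, we get
\[
|F|\,\tau_n(e)\leq n\sum_{s\in\Gamma}\mu\{A_s\neq0\}\,|sF\triangle F|.\qedhere
\]
\end{proof}

\begin{thm}\label{thm:amenable}
If $\Gamma$ is amenable, then $R\subseteq N$ is dimension flat for every ring $R$ of the action.
\end{thm}

\begin{proof}
Let $F$ run through a F\o lner sequence in Proposition \ref{prop:estimate}. For each $s$, the ratio $|sF\triangle F|/|F|$ is at most $2$ and tends to $0$. By \eqref{eq:finite} and dominated convergence, every $H(A)$ is null, and Lemma \ref{lem:criterion} applies.
\end{proof}

\section{From expansion to the failure of dimension flatness}\label{sec:nonamenable}

We now turn to the converse. If $\Gamma$ is not amenable, then F\o lner's criterion \cite{Fol} provides a finite set $S_0\subseteq\Gamma$ and an $\varepsilon>0$ such that $|S_0F|\geq(1+\varepsilon)|F|$ for all finite $F\subseteq\Gamma$. Taking $S=S_0^t$ with $(1+\varepsilon)^t\geq2$, we obtain a finite set with
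\begin{equation}\label{eq:doubling}
|SF|\geq2|F|\qquad\text{for all finite }F\subseteq\Gamma.
\end{equation}

\subsection{An injective matrix}

\begin{prop}\label{prop:matrix}
Let $S=\{s_1,\dots,s_k\}$ satisfy \eqref{eq:doubling}, put $d=k^2$, and let $p>k^3$ be a prime. For $1\leq y\leq d$ and $1\leq j\leq k$ put $z_{yj}=(j-1)d+y$. Then the matrix $A$ over $\ZZ\Gamma$ with entries
\[
A_{yi}=\sum_{j=1}^kp^{jy}\,z_{yj}^{\,i}\,s_j\qquad(1\leq y\leq d,\ \ 0\leq i\leq d)
\]
defines an injective map $(\CC\Gamma)^{d+1}\to(\CC\Gamma)^d$.
\end{prop}

\begin{proof}
Suppose that $Af=0$ for some non-zero $f=(f_0,\dots,f_d)$. This is a homogeneous linear system over $\ZZ$ in the finitely many non-zero coefficients of $f$, so we may assume that $f\in(\ZZ\Gamma)^{d+1}$. Let $F\neq\emptyset$ be the union of the supports of the $f_i$. For $h\in F$ write
\[
\sum_{i=0}^df_i(h)\,z^i=p^{v(h)}\varphi_h(z),
\]
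where $v(h)\geq0$ is an integer and $\varphi_h\in\ZZ[z]$ is non-zero modulo $p$. Each $\varphi_h$ has degree at most $d$, so the set
\[
Z=\{(h,z)\in F\times\FF_p\mid\varphi_h(z)=0\text{ in }\FF_p\}
\]
has at most $d|F|$ elements.

Fix $g\in SF$. The coefficient of $g$ in the $y$-th entry of $Af$ is
\begin{equation}\label{eq:row}
\sum_{\substack{1\leq j\leq k,\ h\in F\\ s_jh=g}}p^{\,jy+v(h)}\,\varphi_h(z_{yj})=0.
\end{equation}
The index set of this sum is non-empty, does not depend on $y$, and contains at most one pair $(j,h)$ for each $j$. The exponents $jy+v(h)$ are therefore affine functions of $y$ with distinct slopes, and any two of them agree for at most one $y$. Call the pair $(g,y)$ \emph{good} if the exponents in \eqref{eq:row} are all distinct. Since $\binom k2<d/2$, each $g\in SF$ belongs to more than $d/2$ good pairs. By \eqref{eq:doubling}, there are more than $d|F|$ good pairs in all.

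Given a good pair $(g,y)$, let $(j,h)$ index the term of \eqref{eq:row} with the least exponent. Dividing by $p^{jy+v(h)}$ and reducing modulo $p$ shows that $(h,z_{yj}\bmod p)\in Z$. The numbers $z_{yj}$ enumerate $1,\dots,k^3$ and so are distinct modulo $p$. This element of $Z$ therefore determines $y$ and $j$, and then also $g=s_jh$. Hence the good pairs inject into $Z$, contradicting $|Z|\leq d|F|$.
\end{proof}

\subsection{Failure of dimension flatness}

The same matrix serves for every action and for every ring of that action.

\begin{thm}\label{thm:nonamenable}
If $\Gamma$ is not amenable, then $R\subseteq N$ fails to be dimension flat for every ring $R$ of the action.
\end{thm}

\begin{proof}
View the matrix $A$ of Proposition \ref{prop:matrix} as a matrix over $R\supseteq\CC\Gamma$, and let $w\in\ker_RA$. By \eqref{eq:finite}, almost every $\hat w(x)$ is finitely supported, and so belongs to $(\CC\Gamma)^{d+1}$. On this space $A^x$ is left multiplication by $A$. By \eqref{eq:kernel} and Proposition \ref{prop:matrix} we get $\hat w(x)=0$ almost everywhere, that is, $w=0$.

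Thus $A\colon R^{d+1}\to R^d$ is injective. The induced map is $A\colon N^{d+1}\to N^d$, and by additivity its kernel has dimension at least $(d+1)-d=1$.
\end{proof}

\begin{cor}[Kyed--Petersen]\label{cor:groupoid}
The group $\Gamma$ is amenable if and only if $\CC\G\subseteq L\G$ is dimension flat for every free, ergodic, measure preserving action of $\Gamma$ on a non-atomic standard probability space.
\end{cor}

\begin{proof}
Apply Theorems \ref{thm:amenable} and \ref{thm:nonamenable} with $R=\CC\G$. A non-amenable group is infinite, so it does have such an action, for instance the Bernoulli shift on $[0,1]^\Gamma$.
\end{proof}

\subsection{Choosing the subalgebra}

Finally we specialize to step functions on Bernoulli shifts. For a finite cyclic group $C$, we give $C^\Gamma$ its Haar measure and the shift action.

\begin{cor}[Kyed--Petersen]\label{cor:bernoulli}
The group $\Gamma$ is amenable if and only if $\CC[\B]\rtimes\Gamma\subseteq L^\infty(C^\Gamma)\vncross\Gamma$ is dimension flat for every finite cyclic group $C$ and every non-trivial invariant Boolean algebra $\B$ on $C^\Gamma$. If $\Gamma$ is not amenable, then dimension flatness fails for some $\B$ that is generated by the translates of finitely many sets, so that $\CC[\B]$ has countable dimension.
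\end{cor}

\begin{proof}
Apply Theorems \ref{thm:amenable} and \ref{thm:nonamenable} with $R=\CC[\B]\rtimes\Gamma$. In the non-amenable case, take $C=\ZZ/2\ZZ$ and let $\B$ consist of the clopen sets. This Boolean algebra is generated by the translates of the single set $\{x\mid x(1)=0\}$.
\end{proof}

\begin{rem}
In \cite{KP} the last assertion is phrased as finite generation over $\CC\Gamma$. The system constructed there is generated by finitely many sets under translations and Boolean operations, which is how we have stated it. The wording makes no difference to our proof: by Theorem \ref{thm:nonamenable}, dimension flatness fails for \emph{every} invariant $\B$, whatever further conditions it satisfies. This includes $\B=\{\emptyset,X\}$, for which $\CC[\B]$ is one-dimensional. Taking $X$ to be a point gives the inclusion $\CC\Gamma\subseteq L\Gamma$ of L\"uck's conjecture.
\end{rem}

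\end{document}
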